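\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tc}{\tau_{\mathrm{coal}}}

\numberwithin{equation}{section}

\title[Pair coalescence times via an exact Mal\'ecot recursion]{Pair coalescence times in two-dimensional logistic branching random walks via an exact Mal\'ecot recursion}
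\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkner, Depperschmidt and Schl\"uter showed that in a stationary system of logistic branching random walks on $\Z^2$, two individuals sampled at distance of order $N$ have no common ancestor in the last $N^{2\gamma}$ generations with probability tending to $1/\gamma$. We give a short proof of their theorem which needs no regeneration times. A telescoping identity shows that the Laplace transform of the meeting time of two lineages satisfies an exact recursion of Mal\'ecot's type, with a signed kernel and an exponentially localised source term. We solve this recursion by Fourier transform. The one estimate on the population that is required is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Mal\'ecot's recursion}
How likely is it that two members of a planar population, found at separation $x$, carry the same neutral allele? If every mutation creates a new allele, the answer is $\phi(x)=\bE[(1-\mu)^{2\tau}]$, where $\mu$ is the mutation probability per generation and $\tau$ is the age of their most recent common ancestor. The classical approximation goes back to Wright \cite{Wright} and Mal\'ecot \cite{Malecot}. Mal\'ecot looked one generation back and obtained an equation of the form
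\begin{equation}\label{eq:Malecot}
\phi=(1-\mu)^2\,\pi*\phi+\rho .
\end{equation}
Here $\pi$ is the law of the change in separation over one generation, and $\rho$ is a local term accounting for coalescence. Fourier inversion shows that, away from the origin, $\phi$ is approximately a multiple of the Green function of a killed random walk. For small $\mu$ this gives
\begin{equation}\label{eq:logs}
\phi(x)\approx\Big(1-\frac{\log(1+|x|^2)}{\log(1/\mu)}\Big)^+ .
\end{equation}

The derivation presupposes a constant population density, which independent reproduction cannot maintain in the plane \cite{Felsenstein}. If the density is kept stable by local competition instead, lineages move in a correlated random medium and the one-step argument fails; see \cite{BDE02}. We show that for the model below a version of \eqref{eq:Malecot} nevertheless holds exactly, provided that one looks back any number of generations and lets the kernel take both signs.

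\subsection{Logistic branching random walks}
Write $|\cdot|$ for the sup-norm and $B_r=\{x\in\Z^2:|x|\le r\}$. Fix $m\in(1,3)$, $R\in\N$ and a symmetric, irreducible, aperiodic random walk kernel $p_{xy}=p_{y-x}$ on $\Z^2$. Let $(\lambda_y)_{y\in\Z^2}$ be non-negative and symmetric with $\lambda_0>0$. Both $p$ and $\lambda$ vanish outside $B_R$. Put
\[
f(x;\xi)=\xi(x)\Big(m-\sum_y\lambda_y\,\xi(x+y)\Big)^+ .
\]
Let $\eta_n(x)$ count the individuals at $x$ in generation $n$. Given $\eta_n$, each individual at $x$ has an independent Poisson number of children with mean $f(x;\eta_n)/\eta_n(x)$, and each child makes an independent $p$-step. So the $\eta_{n+1}(x)$ are conditionally independent Poisson variables with means $\sum_y p_{yx}f(y;\eta_n)$.

The regime of interest is $\lambda_0\ll1$ and $\lambda_y\ll\lambda_0$ for $y\ne0$. That is, we assume throughout that
\begin{equation}\label{eq:regime}
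\lambda_0\le\varepsilon_0\qquad\text{and}\qquad\sum_{y\neq0}\lambda_y\le\varepsilon_0\lambda_0
\end{equation}
for a sufficiently small $\varepsilon_0=\varepsilon_0(m,p,R)>0$.

\begin{theorem}[{\cite[Corollary~4]{BD07}}]\label{thm:BD}
Under \eqref{eq:regime}, $(\eta_n)$ has exactly two extremal invariant laws: the point mass at the empty configuration and a non-trivial law $\bar\nu$.
\end{theorem}

This is the only result on the model that we import, and it serves only to identify the equilibrium. From now on $\eta=(\eta_n)_{n\in\Z}$ is the stationary process with marginal $\bar\nu$.

\subsection{Ancestral lineages of a sampled pair}
Independent Poisson variables conditioned on their sum are multinomial. Hence, given $\eta$, individuals choose their parents independently. One living at $x$ in generation $-k$ picks the site $y$ with probability
\begin{equation}\label{eq:q}
q_k(x,y)=\frac{p_{yx}f(y;\eta_{-k-1})}{\sum_w p_{wx}f(w;\eta_{-k-1})},
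\end{equation}
and then a uniform individual at $y$ (compare \cite[Appendix~D]{BDS-pair}). If the denominator vanishes, we set $q_k(x,y)=p_{xy}$.

Given $\eta$, let $X$ and $X'$ be independent Markov chains with transition kernels $(q_k)_{k\ge0}$. Let $W_0,W_1,\dots$ be uniform on $[0,1]$ and independent of each other and of everything else. For $x\ne0$, write $\bP_x$ for the law under which $X_0=0$, $X_0'=x$, and $\eta$ is conditioned on $\{\eta_0(0)>0,\ \eta_0(x)>0\}$. The coalescence time of two individuals sampled at $0$ and $x$ is then realised under $\bP_x$ as
\[
\tc=\inf\{k\ge0: X_k=X_k',\ W_k\le 1/\eta_{-k}(X_k)\}.
\]

\subsection{Asymptotics of the coalescence time and of identity by descent}
The following two statements are Theorem~1.3 and Corollary~1.4 of Birkner, Depperschmidt and Schl\"uter \cite{BDS-pair}. The point $Nx$ is rounded to the lattice.

\begin{theorem}\label{thm:main}
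Assume \eqref{eq:regime}. For all $x\in\R^2\setminus\{0\}$ and $\gamma\ge1$,
\[
\lim_{N\to\infty}\bP_{Nx}\big(\tc>N^{2\gamma}\big)=\frac1\gamma .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
In the same setting, let $\mu_N=\mu N^{-2\gamma}$ with $\mu\in(0,\infty)$. Then
\[
\lim_{N\to\infty}\bE_{Nx}\big[(1-\mu_N)^{2\tc}\big]=1-\frac1\gamma .
\]
\end{corollary}

The proof has three steps. First, a population started from a flat profile $r$ generations ago is exponentially close to the stationary one. Second, telescoping in the starting time turns this estimate into a recursion like \eqref{eq:Malecot}. Third, Fourier inversion yields \eqref{eq:logs}.

\subsection{Remarks and discussion}

\begin{remark}[The earlier proof]
The only previous proof that we know of is the one in \cite{BDS-pair}. It follows the distance between the lineages along joint regeneration times, which were built in \cite{BDS-clt} by extending the cone construction of \cite{BCD16}. It also uses a coupling with two independent walks, a separation lemma, exit estimates for annuli, a Lyapunov function, and repeated attempts at meeting from short range. None of these is needed here. Regeneration serves to discard what the past of a walk has revealed about the medium ahead of it. We never condition on the past of a walk, so this problem does not arise.
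\end{remark}

\begin{remark}[Origin of the ideas]
The limit $1/\gamma$ for ordinary random walk is due to Erd\H{o}s and Taylor \cite{ET60}. The Fourier solution of \eqref{eq:Malecot} is Mal\'ecot's, and a generalised recursion allowing for density regulation was proposed by Barton, Depaulis and Etheridge \cite{BDE02}.

The expansion in Section~\ref{sect:recursion} is in the spirit of the lace expansion \cite{BS85}. Its closest relative is the expansion of van der Hofstad and Holmes \cite{HH12} for self-interacting walks. They expand in the history of the path, whereas we expand in the starting time of the medium. Other perturbative treatments of dynamic environments include \cite{AHR11,BK09}.

Section~\ref{sect:population} combines the block argument of \cite{BD07} with coupling from the past \cite{PW96} and the contour method for oriented percolation \cite{Durrett84}. That a failure of percolation can be detected in finitely many generations is also exploited in \cite{BCD16}. The numbers $d_r$ below resemble Wu's dependence coefficients \cite{Wu05}.
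\end{remark}

\subsection{Outlook}
Our method gives no pathwise information, such as the largest separation reached before coalescence, for which regeneration seems better suited. We also make no attempt to identify the lower order constant in the Wright--Mal\'ecot formula.

\subsection{Outline}
Section~\ref{sect:population} contains the estimate on the population. Section~\ref{sect:proof} derives and solves the recursion, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Two elementary deterministic computations are in Appendices~\ref{app:block} and~\ref{app:Green}.

Constants $C,c>0$ may change from line to line and depend only on $m$, $p$ and $R$. We put
\[
K=1/\lambda_0,\qquad b_y=\lambda_y/\lambda_0,\qquad b=\sum_{y\ne0}b_y .
\]
Whenever we take $K$ large or $b$ small, the threshold depends only on $m$, $p$ and $R$. This happens finitely often and determines $\varepsilon_0$.

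\section{Coupling properties of the population}\label{sect:population}

\subsection{Construction from the past}
We measure the population in units of $K$ individuals. For $u:\Z^2\to[0,\infty)$ let
\[
F(u)(x)=u(x)\Big(m-u(x)-\sum_{y\ne0}b_yu(x+y)\Big)^+,\qquad pF(u)(x)=\sum_yp_{xy}F(u)(y).
\]
Both take values in $[0,V]$, where $V=m^2/4<m$. With independent rate one Poisson processes $U_{n,x}$, $n\in\Z$, $x\in\Z^2$, the dynamics of $u=\eta/K$ can be written as
\begin{equation}\label{eq:flow}
v_n=pF(u_{n-1}),\qquad u_n(x)=K^{-1}U_{n,x}\big(Kv_n(x)\big).
\end{equation}
The constant $\bar u=(m-1)/(1+b)$ is a fixed point of $F$. For $s\in\Z$ define $(u^s_n,v^s_n)_{n\in\Z}$ by $u^s_n=v^s_n\equiv\bar u$ for $n\le-s$, and by \eqref{eq:flow} for $n>-s$. The relation $v^s_n=pF(u^s_{n-1})$ then holds for all $n$. Finally, let
\[
q(u;x,y)=p_{xy}F(u)(y)/pF(u)(x),
\]
read as $p_{xy}$ if the denominator is zero. Thus $q_k=q(\eta_{-k-1}/K)$ and $q(\bar u)=p$.

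\begin{proposition}\label{prop:forget}
There is $\alpha=\alpha(m)\in(0,1)$ such that for all $r\ge0$
\begin{align}
d_r:=\bE\big|u_0^{r+1}(0)-u_0^r(0)\big|&\le 2K^{-1/2}\alpha^r,\label{eq:dr}\\
\bE\sum_y\big|q(u_0^{r+1};0,y)-q(u_0^r;0,y)\big|&\le CK^{-1/2}\alpha^r.\label{eq:dq}
\end{align}
Almost surely, each $u^s_n(x)$ equals a limit $u_n(x)$ for all large $s$. The process $Ku$ has the law of $\eta$, and
\begin{equation}\label{eq:occupied}
\bP\big(u_0(0)=0\big)\le\tfrac14,\qquad \bP\big(u_0(0)\ne u_0^t(0)\big)\le CK^{1/2}\alpha^t\quad(t\ge1).
\end{equation}
\end{proposition}

Fix $\delta_0>0$ with $\alpha_0:=|2-m|+10\delta_0<1$, and fix $\alpha\in(\alpha_0,1)$. Call a configuration $u$ \emph{calm} if $|u-(m-1)|\le2\delta_0$ on $B_{2R}$. The map $F$ contracts on calm configurations. The next lemma says that a failure to be calm is rare and has a recent cause.

\begin{lemma}\label{lem:calm}
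There are $T=T(m,p,R)\in\N$ and a random variable $H$ with values in $\N\cup\{\infty\}$ such that the following hold.
\begin{enumerate}
\item On $\{H=\infty\}$, the configuration $u_0^s$ is calm for every $s$.
\item For $h\in\N$, the event $\{H=h\}$ depends only on the $U_{n,x}$ with $-hT\le n\le0$, and $\bP(H=h)\le e^{-cKh}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
We prove \eqref{eq:dr} by induction. The Poisson variance gives $d_0\le(\bar u/K)^{1/2}\le2K^{-1/2}$. Suppose that \eqref{eq:dr} holds up to $r$. Let $\psi$ be a function of $u|_{B_{2R}}$ with values in $[0,3]$ such that
\[
|\psi(u)-\psi(u')|\le\sum_{y\in B_{2R}}c_y|u(y)-u'(y)|\qquad\text{for calm }u,u'.
\]
We estimate $\bE|\psi(u_0^{r+1})-\psi(u_0^r)|$ according to the value of $H$. The event $\{H=\infty\}$ contributes at most $d_r\sum_yc_y$.

For finite $h$ put $j=hT+1$. If $j<r$, let $E_j$ be the event that $u^{r+1}_{-j}$ and $u^r_{-j}$ differ somewhere in $B_{2R(j+1)}$. If $j\ge r$, let $E_j$ be the sure event. Outside $E_j$ we have $u_0^{r+1}=u_0^r$ on $B_{2R}$, because \eqref{eq:flow} has range $2R$. Moreover, $E_j$ is independent of $\{H=h\}$. For $j<r$ both configurations take values in $K^{-1}\Z$, so $\bP(E_j)\le Cj^2Kd_{r-j}$. Therefore
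\[
\bP(E_j)\le Cj^2K^{1/2}\alpha^{r-j},
\]
and this bound is trivially true for $j\ge r$ as well. Summing over $h$,
\begin{equation}\label{eq:psi}
\bE\big|\psi(u_0^{r+1})-\psi(u_0^r)\big|\le2K^{-1/2}\alpha^r\Big(\sum_yc_y+CK\sum_{h\ge1}h^2\alpha^{-hT}e^{-cKh}\Big).
\end{equation}
The second term in the bracket is at most $\alpha-\alpha_0$ for large $K$.

Take $\psi(u)=F(u)(0)$ and $b\le\delta_0$. On the convex set of calm configurations the positive part in $F$ is inactive. Differentiating, we may take $c_0=|2-m|+4\delta_0+3b$ and $c_y=3b_y$ for $y\neq0$, so that $\sum_y c_y\le\alpha_0$. A rate one Poisson process satisfies $\bE|U(t)-U(t')|=|t-t'|$. By shift invariance and \eqref{eq:psi},
\[
d_{r+1}=\bE\big|v_1^{r+1}(0)-v_1^r(0)\big|\le\bE\big|F(u_0^{r+1})(0)-F(u_0^r)(0)\big|\le2K^{-1/2}\alpha^{r+1}.
\]
This proves \eqref{eq:dr}. For calm $u$ we have $pF(u)(0)\ge c$. So \eqref{eq:psi} also applies to $\psi(u)=q(u;0,y)$, with $\sum_{w}c_w\le C$, and this gives \eqref{eq:dq}.

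For $s+n\ge1$ we have $\bP(u^{s+1}_n(x)\ne u^s_n(x))\le Kd_{s+n}$, which is summable in $s$. This yields the limit $u$ and the second bound in \eqref{eq:occupied}. The first follows from $\bE|u_0(0)-\bar u|\le\sum_rd_r\le CK^{-1/2}$. The limit is stationary and solves \eqref{eq:flow}, and $u_n$ is a function of the $U_{n',x}$ with $n'\le n$. The event $\{u_0\equiv0\}$ is invariant under spatial shifts of the i.i.d.\ field $U$ and has probability less than one, hence zero. By Theorem~\ref{thm:BD}, $Ku_0$ has law $\bar\nu$.
\end{proof}

\subsection{Comparison with oriented percolation}
Lemma~\ref{lem:calm} rests on the following deterministic statement, a variant of \cite[Theorem~2 and Lemma~7]{BD07}. Its proof is in Appendix~\ref{app:block}. Call a number $v$ \emph{settled} if $|v-(m-1)|\le\delta_0$.

\begin{lemma}\label{lem:block}
There are $T\in\N$ and $\delta\in(0,\delta_0/2]$, depending only on $m$, $p$ and $R$, with the following property. Let $b\le\delta$ and $v_0\in[0,V]^{\Z^2}$. For $0\le n<T$ let $u_n\ge0$, $v_{n+1}=pF(u_n)$ and $|u_n-v_n|\le\delta$ on $B_{2R(T+1)}$. If $v_0$ is settled at some site of $B_1$, then $v_T$ is settled at every site of $B_{2R}$.
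\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:calm}]
Take $b\le\delta$, so that $\bar u$ is settled. Call $(n,x)$ \emph{good} if
\[
|K^{-1}U_{n,x}(Kv)-v|\le\delta\qquad\text{for all }v\in[0,V].
\]
By Doob's inequality for the exponential martingale, this fails with probability at most $2e^{-cK}$. If $(n,x)$ is good, then $|u^s_n(x)-v^s_n(x)|\le\delta$ for every $s$.

Let $(i,j)\in\Z_+^2$ stand for the site $ie_1$ in generation $-(i+j)T$. Call $(i,j)$ \emph{open} if all $(n,x)$ in the box
\[
[-(i+j+1)T,\,-(i+j)T]\times\big(ie_1+B_{2R(T+1)}\big)
\]
are good, and \emph{closed} otherwise. Its \emph{successors} are $(i+1,j)$ and $(i,j+1)$, and paths move from a point to a successor. Let $H$ be the least $h\ge1$ for which no path of $h$ open points starts at $(0,0)$. The event $\{H=h\}$ depends only on the generations stated.

By Lemma~\ref{lem:block}, if a point is open and $v^s$ is settled at one of its successors, then $v^s$ is settled at that point and within distance $2R$ of it. If $H=\infty$, some open path from $(0,0)$ reaches a generation before $-s$, where $v^s\equiv\bar u$. Following it back, we see that $v_0^s$ is settled on $B_{2R}$. As $(0,0)$ is open, $u_0^s$ is calm.

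Now suppose $H=h$. Let $\mathcal C$ be the smallest set which contains $(0,0)$ and both successors of each of its open points. It is finite and contains a point with $i+j=h-1$. The outer boundary of the union of the unit squares centred in $\mathcal C$ is a closed lattice path through $(-\frac12,-\frac12)$, of some length $l\ge h$. There are at most $4^l$ such paths. Half of the edges have outward normal $e_1$ or $e_2$, and the square behind such an edge has a closed centre. So the path determines at least $l/4$ closed points. Each box meets at most $C$ others, so at least $cl$ of these points have disjoint boxes. For large $K$,
\[
\bP(H=h)\le\sum_{l\ge h}4^l\big(Ce^{-cK}\big)^{cl}\le e^{-cKh}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sect:proof}

From now on $\eta=Ku$ is the process built in Proposition~\ref{prop:forget}. For $\kappa\in(0,1]$ put
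\[
\tau_\kappa=\inf\{k\ge0:X_k=X'_k,\ W_k\le\kappa\}.
\]
In particular, $\tau_1$ is the meeting time. A lineage only steps to sites where $f>0$, and such a site holds fewer than $m/\lambda_0$ individuals. Hence
\begin{equation}\label{eq:sandwich}
\tau_1\le\tc\le\tau_{\lambda_0/m}\qquad\bP_x\text{-almost surely}.
\end{equation}
Both results will therefore follow from the next proposition.

\begin{proposition}\label{prop:Laplace}
Let $\kappa\in(0,1]$ and $\beta>0$. If $x_N\in\Z^2$ and $z_N\in(0,1)$ satisfy $\log|x_N|\sim\log N$ and $-\log(1-z_N)\sim2\beta\log N$, then
\[
\lim_{N\to\infty}\bE_{x_N}\big[z_N^{\tau_\kappa}\big]=\Big(1-\frac1\beta\Big)^+ .
\]
\end{proposition}

Until Section~\ref{sect:completion} we work without conditioning on the sampling sites being occupied. Let $z\in[\frac12,1]$. The constants $C$ and $c$ will not depend on $z$ or $\kappa$.

\subsection{An exact recursion}\label{sect:recursion}
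Call $(U_{-j,x})_{x\in\Z^2}$ the $j$-th \emph{layer}. For $r>k\ge0$ let $q^r_k=q(u^r_{-k-1})$. Then $q^{k+1}_k=p$, and $q^r_k(x,\cdot)=q_k(x,\cdot)$ for all large $r$. The row $q^r_k(x,\cdot)$ depends only on the layers in $[k,r)$, at sites within distance $2R(r-k)$ of $x$.

We add a cemetery $\partial$ to the space of pairs $\bx=(x,x')$ and define substochastic matrices $A_k$ by
\begin{gather*}
A_k(\bx,\by)=z\big(1-\kappa\ind{x=x'}\big)\,q_k(x,y)\,q_k(x',y'),\\
A_k(\bx,\partial)=\kappa\ind{x=x'},\qquad A_k(\partial,\partial)=1 .
\end{gather*}
Define $A^r_k$ in the same way from $q^r_k$. For $s<t\le r$ put
\[
A_{s,t}=A_s\cdots A_{t-1},\qquad A^r_{s,t}=A^r_s\cdots A^r_{t-1},
\]
and for $r>t$ put $\Delta^r_{s,t}=A^r_{s,t}-A^{r-1}_{s,t}$.

Let $\Phi_k(\bx)$ be the conditional expectation, given $U$, of $z^{\tau_\kappa-k}\ind{\tau_\kappa<\infty}$ for two walks started from $\bx$ at time $k$. Set $\Phi_k(\partial)=1$. Then $0\le\Phi_k\le1$, $\Phi_k$ depends only on the layers in $[k,\infty)$, and $\Phi_s=A_{s,t}\Phi_t$. By shift invariance, $\phi:=\bE\Phi_k$ does not depend on $k$ and has the form $\phi(x,x')=\phi_z(x'-x)$.

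We cannot simply average $\Phi_s=A_{s,t}\Phi_t$, because $A_{s,t}$ and $\Phi_t$ are dependent. But telescoping in $r$ gives
\begin{equation}\label{eq:telescope}
A_{s,t}\Phi_t=A^t_{s,t}\Phi_t+\sum_{r>t}\Delta^r_{s,t}\,A_{t,r}\Phi_r .
\end{equation}
In the first term the two factors are independent. Each remaining term is a small matrix times an expression of the same form as the left-hand side, so we can iterate. For $1\le t\le n$ this leads to the matrices
\begin{equation}\label{eq:M}
M_{t,n}=\sum_{j\ge1}\ \sum_{\substack{t_0<t_1<\dots<t_j\\ t_0=0,\ t_1=t,\ t_j=n}}\Delta_1\cdots\Delta_{j-1}\,A^{t_j}_{t_{j-1},t_j},\qquad \Delta_i:=\Delta^{t_{i+1}}_{t_{i-1},t_i}.
\end{equation}
Note that $M_{t,t}=A^t_{0,t}$. Also, $M_{t,n}$ depends only on the layers in $[0,n)$, so it is independent of $\Phi_n$. For a random matrix write $\norm M=\sup_{\bx}\sum_{\by}\bE|M(\bx,\by)|$.

\begin{lemma}\label{lem:expansion}
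For every $t\ge1$ we have $\Phi_0=\sum_{n\ge t}M_{t,n}\Phi_n$, entrywise in $L^1$, and
\begin{equation}\label{eq:Mbound}
\norm{M_{t,n}}\le Ct^5K^{-1/4}e^{-c(n-t)}\qquad\text{for }n>t.
\end{equation}
\end{lemma}

\begin{proof}
Consider first a single matrix $\Delta^r_{s,t}$, and change its $t-s$ substochastic factors one at a time. This gives
\[
\sum_{\by}|\Delta^r_{s,t}(\bx,\by)|\le2\sum_{k=s}^{t-1}\sum_w\sum_y\big|q^r_k(w,y)-q^{r-1}_k(w,y)\big|,
\]
where $w$ runs over the sites within distance $R(t-s)$ of $x$ or $x'$. By \eqref{eq:dq}, the right-hand side has expectation at most $C(t-s)^2K^{-1/2}\alpha^{r-t}$. The entries of $\Delta^r_{s,t}$ lie in $[-1,1]$, and each row vanishes outside a deterministic set of at most $C(t-s)^4$ states. Hence
\begin{equation}\label{eq:L2}
\sup_{\bx}\sum_{\by}\big(\bE\,\Delta^r_{s,t}(\bx,\by)^2\big)^{1/2}\le C(t-s)^5K^{-1/4}\alpha^{(r-t)/2}.
\end{equation}

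The matrix $\Delta_i$ depends only on the layers in $[t_{i-1},t_{i+1})$. So the $\Delta_i$ with even $i$ are independent, and so are those with odd $i$. Applying the Cauchy--Schwarz inequality to these two groups, we get for any states $\bx_0,\dots,\bx_j$
\[
\bE\prod_{i=1}^j|\Delta_i(\bx_{i-1},\bx_i)|\le\prod_{i=1}^j\big(\bE\,\Delta_i(\bx_{i-1},\bx_i)^2\big)^{1/2}.
\]
Sum over $\bx_j,\dots,\bx_1$ using \eqref{eq:L2}. With $l_i=t_i-t_{i-1}$, so that $l_1=t$, we find
\[
\norm{\Delta_1\cdots\Delta_j}\le t^5\prod_{i=2}^{j+1}CK^{-1/4}\,l_i^5\,\alpha^{l_i/2}.
\]
Fix $a>0$ with $e^a\alpha^{1/2}<1$, and let $\sigma=CK^{-1/4}\sum_{l\ge1}l^5e^{al}\alpha^{l/2}$. For large $K$ we have $\sigma\le\frac12$, and
\begin{equation}\label{eq:chains}
\sum_{t<t_2<\dots<t_{j+1}}e^{a(t_{j+1}-t)}\norm{\Delta_1\cdots\Delta_j}\le t^5\sigma^j .
\end{equation}
Multiplying on the right by a substochastic matrix does not increase $\norm\cdot$. Summing \eqref{eq:chains} over $j\ge1$ therefore gives \eqref{eq:Mbound}.

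Finally, apply \eqref{eq:telescope} $j$ times to $\Phi_0=A_{0,t}\Phi_t$. This produces the terms of $\sum_nM_{t,n}\Phi_n$ with fewer than $j$ factors $\Delta_i$, plus the remainder
\[
\sum_{t<t_2<\dots<t_{j+1}}\Delta_1\cdots\Delta_j\,A_{t_j,t_{j+1}}\Phi_{t_{j+1}}.
\]
By \eqref{eq:chains}, each entry of the remainder has $L^1$-norm at most $t^5\sigma^j$, which tends to $0$.
\end{proof}

Two further properties can be read off from \eqref{eq:M}.
\begin{enumerate}
\item[(P1)] If $z=1$, all $A^r_k$ are stochastic, so every row of $M_{t,n}$ sums to $\ind{n=t}$.
\item[(P2)] If $|x-x'|>4Rn$, the walks cannot meet within $n$ steps. The row $M_{t,n}(\bx,\cdot)$ then charges only pairs $\by$ with $|y-x|,|y'-x'|\le Rn$, and it equals $z^n$ times the same row for $z=1$.
\end{enumerate}

\begin{lemma}[Mal\'ecot recursion]\label{lem:recursion}
There are symmetric functions $\pi_n:\Z^2\to\R$, supported in $B_{2Rn}$ and not depending on $z$, such that $\pi_1=p*p$ and
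\begin{equation}\label{eq:pi}
\sum_y\pi_n(y)=0,\qquad\sum_y|\pi_n(y)|\le CK^{-1/4}e^{-cn}\qquad\text{for }n\ge2,
\end{equation}
and such that
\begin{equation}\label{eq:recursion}
\phi_z=\sum_{n\ge1}z^n\,\pi_n*\phi_z+\rho_z ,
\end{equation}
where for $x\ne0$
\begin{equation}\label{eq:rho}
|\rho_z(x)|\le CK^{-1/4}e^{-c|x|},\qquad|\rho_1(x)|\le CK^{-1/4}e^{-c|x|}\,\sup_y\big(1-\phi_1(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $|x|>4Rn$ and multiply out \eqref{eq:M}. Each entry in the row $(0,x)$ of $M_{1,n}$ becomes $z^n$ times a finite signed sum of terms
\[
\prod_{k=0}^{n-1}q_k^{r_k}(x_k,x_{k+1})\cdot\prod_{k=0}^{n-1}q_k^{r_k}(x'_k,x'_{k+1}),
\]
where $k<r_k\le n$ and the two paths start at $0$ and $x$. The two products only involve Poisson processes within distance $2Rn$ of $0$ and of $x$ respectively, so they are independent. The expectation of each depends only on $(r_k)$ and on the increments of its path. Consequently
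\[
\pi_n(y):=z^{-n}\sum_w\bE\,M_{1,n}\big((0,x),(w,w+x+y)\big)
\]
depends neither on $x$ nor on $z$. Exchanging the increments of the two paths shows that $\pi_n$ is symmetric. We have $\pi_1=p*p$ because $q^1_0=p$. The support is given by (P2), and \eqref{eq:pi} follows from (P1) and \eqref{eq:Mbound} with $z=1$.

Taking expectations in Lemma~\ref{lem:expansion} gives $\phi=\sum_{n\ge1}(\bE M_{1,n})\phi$. This is \eqref{eq:recursion} with
\[
\rho_z(x)=\sum_{n\ge1}\Big[\big((\bE M_{1,n})\phi\big)(0,x)-z^n(\pi_n*\phi_z)(x)\Big].
\]
The $n$-th term vanishes if $|x|>4Rn$, and the first term vanishes for every $x\ne0$. The first bound in \eqref{eq:rho} thus follows from \eqref{eq:Mbound} and \eqref{eq:pi}. If $z=1$, the terms with $n\ge2$ do not change when $\phi$ is replaced by $\phi-1$, by (P1) and \eqref{eq:pi}. This gives the second bound.
\end{proof}

\subsection{Solution by Fourier transform}
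Write $\hat h(\theta)=\sum_xh(x)e^{i\theta\cdot x}$ for $\theta\in[-\pi,\pi]^2$. For $z<1$ put
\begin{equation}\label{eq:D}
D_z(\theta)=1-\sum_{n\ge1}z^n\hat\pi_n(\theta)=(1-z)+\sum_{n\ge1}z^n\sum_y\pi_n(y)\big(1-\cos(\theta\cdot y)\big).
\end{equation}
The term $n=1$ of the last sum is $z(1-\hat p(\theta)^2)$. It is at least $c|\theta|^2$, since $p$ is irreducible and aperiodic. By \eqref{eq:pi}, the other terms add up to at most $CK^{-1/4}|\theta|^2$ in absolute value. So for large $K$
\begin{equation}\label{eq:Dlower}
D_z(\theta)\ge(1-z)+c|\theta|^2 .
\end{equation}
The Green function of the recursion is
\[
G_z(x)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\frac{e^{-i\theta\cdot x}}{D_z(\theta)}\,d\theta .
\]
It is real and satisfies $|G_z(x)|\le G_z(0)$. Its asymptotics are the same as for a planar random walk: we check in Appendix~\ref{app:Green} that
\begin{equation}\label{eq:Green}
G_z(x)=c_*\log^+\frac{1}{(1-z)(1+|x|^2)}+O(1)
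\end{equation}
for some $c_*>0$, uniformly in $x\in\Z^2$ and $z\in[\frac12,1)$.

\begin{lemma}\label{lem:solve}
For every $\kappa\in(0,1]$,
\[
\lim_{z\uparrow1}\ \sup_{x\in\Z^2}\bigg|\phi_z(x)-\Big(1-\frac{\log(1+|x|^2)}{-\log(1-z)}\Big)^+\bigg|=0 .
\]
\end{lemma}

\begin{proof}
For $z<1$ the function $\phi_z$ is summable, because $\phi_z(x)\le z^{|x|/(2R)}$. So \eqref{eq:recursion} gives $\hat\phi_z=\hat\rho_z/D_z$. Let $r_z=\sum_y|y|\,|\rho_z(y)|$. Then $|\hat\rho_z(\theta)-\hat\rho_z(0)|\le2|\theta|r_z$. Since $1/|\theta|$ is integrable on the square, Fourier inversion and \eqref{eq:Dlower} yield
\begin{equation}\label{eq:key}
\sup_x\Big|\phi_z(x)-a_z\frac{G_z(x)}{G_z(0)}\Big|\le Cr_z,\qquad a_z:=\hat\rho_z(0)G_z(0).
\end{equation}
As $z\uparrow1$ we have $\phi_z\to\phi_1$ pointwise. Hence $\rho_z\to\rho_1$ pointwise by \eqref{eq:recursion}, and $r_z\to r_1$ by \eqref{eq:rho} and dominated convergence.

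We first show that the walks meet. Take $\kappa=1$, so that $\phi_z(0)=1$. By \eqref{eq:key} at $x=0$ we have $|a_z-1|\le Cr_z$. By \eqref{eq:Green}, $G_z(x)/G_z(0)\to1$ for each fixed $x$. Letting $z\uparrow1$ in \eqref{eq:key} and using \eqref{eq:rho}, we obtain
\[
\sup_x\big(1-\phi_1(x)\big)\le Cr_1\le CK^{-1/4}\sup_x\big(1-\phi_1(x)\big).
\]
For large $K$ this forces $\phi_1\equiv1$. Thus, for almost every $U$, two walks started at any time from any pair of sites meet almost surely. By the Markov property given $U$, they meet infinitely often.

Now let $\kappa$ be arbitrary. As there are infinitely many meetings, $\tau_\kappa$ is almost surely finite, so again $\phi_1\equiv1$. Then $r_1=0$ by \eqref{eq:rho}, and so $r_z\to0$. Taking $x=0$ in \eqref{eq:key} shows that $a_z\to1$. Hence $\phi_z-G_z/G_z(0)\to0$ uniformly, and \eqref{eq:Green} completes the proof.
\end{proof}

\subsection{Completion of the proofs}\label{sect:completion}

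\begin{proof}[Proof of Proposition~\ref{prop:Laplace}]
Put $L=(1-1/\beta)^+$ and $z=z_N$. By Lemma~\ref{lem:solve}, $\phi_{z_N}(x_N+y)\to L$ for each fixed $y$. It remains to condition on the sampling sites being occupied.

Let $\chi$ be the indicator of $\{u_0(0)>0,\ u_0(x_N)>0\}$, and define $\chi^t$ in the same way from $u^t_0$. By \eqref{eq:occupied}, $\bE\chi\ge\frac12$ and $\bE|\chi-\chi^t|\le CK^{1/2}\alpha^t$. As $\chi^t$ depends only on the layers in $[0,t)$, Lemma~\ref{lem:expansion} gives
\[
\bE\big[\chi^t\big(\Phi_0(0,x_N)-L\big)\big]=\sum_{n\ge t}\bE\Big[\chi^t\Big((M_{t,n}\phi)(0,x_N)-L\ind{n=t}\Big)\Big].
\]
Fix $t$. By (P1) and (P2), once $|x_N|>4Rn$ the $n$-th term has absolute value at most
\[
\norm{M_{t,n}}\max_{|y|\le2Rn}|\phi_{z_N}(x_N+y)-L|+(1-z_N^t)\ind{n=t},
\]
which tends to $0$ as $N\to\infty$. By \eqref{eq:Mbound} and dominated convergence, so does the whole sum. Letting $t\to\infty$ afterwards, we conclude that
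\[
\bE_{x_N}\big[z_N^{\tau_\kappa}\big]-L=\frac{\bE[\chi(\Phi_0(0,x_N)-L)]}{\bE\chi}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main} and Theorem~\ref{thm:main}]
By \eqref{eq:sandwich}, Proposition~\ref{prop:Laplace} also holds with $\tc$ in place of $\tau_\kappa$. The choice $x_N=Nx$, $z_N=(1-\mu_N)^2$, $\beta=\gamma$ gives the corollary.

For the theorem take $z_N=1-N^{-2\beta}$ and $t_N=N^{2\gamma}$. Then
\[
z_N^{t_N}\,\bP_{Nx}(\tc\le t_N)\le\bE_{Nx}\big[z_N^{\tc}\big]\le\bP_{Nx}(\tc\le t_N)+z_N^{t_N}.
\]
If $\beta>\gamma$, then $z_N^{t_N}\to1$, so $\limsup_N\bP_{Nx}(\tc\le t_N)\le1-1/\beta$. If $0<\beta<\gamma$, then $z_N^{t_N}\to0$, so $\liminf_N\bP_{Nx}(\tc\le t_N)\ge(1-1/\beta)^+$. Letting $\beta\to\gamma$ from both sides proves the theorem for every $\gamma\ge1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

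The logistic map $g(v)=v(m-v)$ sends $[0,V]$ into itself. We use the classical fact that, for $m\in(1,3)$, its iterates $g^n$ converge to $m-1$ uniformly on compact subsets of $(0,m)$. Consider first the unperturbed system
\[
w_0=v_0,\qquad w_{n+1}(x)=\sum_yp_{xy}\,g(w_n(y)).
\]

Fix $m'\in(1,m)$. By concavity and $g(V)>0$, there is $h\in(0,V)$ with $g(v)\ge m'\min(v,h)$ on $[0,V]$. By the local limit theorem, there is $n_0\ge1$ such that $(m')^{n_0}p^{n_0}_{0y}\ge1$ for all $y\in B_1$, where $p^n$ is the $n$-step kernel. Put
\[
a=\min\big(m-1-\delta_0,\ h\,(m')^{-n_0}\big)>0 .
\]
If $w_0(x)\ge a$, induction gives $w_n(y)\ge a(m')^np^n_{xy}$ for $n\le n_0$, because these lower bounds never exceed $h$. Hence $w_{n_0}\ge a$ on $x+B_1$. Since $w_0$ is settled somewhere in $B_1$, repeating this step gives $w_{kn_0}\ge a$ on $B_{k-1}$ for every $k\ge1$.

Averaging preserves intervals, so $w_{kn_0+n}$ takes values in the interval $g^n([a,V])$ on $B_{k-1-Rn}$. Choose $n_1$ such that $g^{n_1}([a,V])$ lies within $\delta_0/2$ of $m-1$. Put $k=Rn_1+2R+1$ and $T=kn_0+n_1$. Then
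\[
|w_T-(m-1)|\le\delta_0/2\qquad\text{on }B_{2R}.
\]

Now let $u_n$ and $v_n$ be as in the lemma. Since $b\le\delta$, we have $|F(u_n)-g(v_n)|\le C\delta$ on $B_{2RT+R}$ for $0\le n<T$. As $g$ is Lipschitz on $[0,V]$, induction on $n\le T$ gives $|v_n-w_n|\le C^n\delta$ on $B_{2R(T+1-n)}$. It suffices to choose $\delta\le\delta_0/2$ with $C^T\delta\le\delta_0/2$. \qed

\section{Proof of the Green function estimate \eqref{eq:Green}}\label{app:Green}

Write $\varepsilon=1-z$ and $Q(\theta)=\frac12\sum_{n,y}\pi_n(y)(\theta\cdot y)^2$. The argument for \eqref{eq:Dlower} also gives $Q(\theta)\ge c|\theta|^2$. By \eqref{eq:pi}, \eqref{eq:D} and $1-z^n\le n\varepsilon$,
\[
D_z(\theta)=\varepsilon+Q(\theta)+O\big(\varepsilon|\theta|^2+|\theta|^4\big).
\]
Together with \eqref{eq:Dlower}, this shows that on $[-\pi,\pi]^2$
\[
\frac1{D_z(\theta)}=\frac1{\varepsilon+Q(\theta)}+O(1)=\int_1^\infty e^{-t(\varepsilon+Q(\theta))}\,dt+O(1).
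\]
The last integral is at most $e^{-Q}/Q$, which is integrable outside the square. So we may extend the $\theta$-integration in $G_z$ to $\R^2$ at a bounded cost. Evaluating the Gaussian integral, we get
\[
G_z(x)=c_*\int_1^\infty e^{-\varepsilon t-Q^*(x)/t}\,\frac{dt}t+O(1)
\]
with $c_*>0$ and a positive definite quadratic form $Q^*$. The ranges $t\le1+|x|^2$ and $t\ge1/\varepsilon$ contribute $O(1)$. On the remaining range $1+|x|^2<t<1/\varepsilon$, which may be empty, replacing the exponential by $1$ changes the integral by at most $\int(\varepsilon t+Q^*(x)/t)\,dt/t=O(1)$. This proves \eqref{eq:Green}. \qed

\end{document}
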